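\documentclass[11pt]{article}
\title{Small unsatisfiable CNF-formulas at the Local Lemma threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obse}[theo]{Observation}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{$(k,s)$-CNF} each clause has exactly $k$ distinct variables and no variable lies in more than $s$ clauses. For every $\eps>0$ and all large $k$ we construct an unsatisfiable $(k,(\frac2e+\eps)\frac{2^k}{k})$-CNF with only $O_\eps(2^k)$ clauses and $O_\eps(k^2)$ variables. The constant $\frac2e$ and both orders of magnitude are optimal, and we prove that the dependence on $\eps$ cannot be removed.
\end{abstract}

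\section{Few occurrences with few clauses}

Let $s_k=\frac2e\cdot\frac{2^k}{k}$, and let $\log$ denote the binary logarithm.

\begin{theo}\label{theo:main}
There is an absolute constant $K$ such that for all sufficiently large $k$ and all $\eps$ with $\frac{(\log k)^3}{k}\le\eps\le\frac12$ there is an unsatisfiable $(k,(1+\eps)s_k)$-CNF with at most $c_\eps2^k$ clauses and at most $c_\eps k^2$ variables, where $c_\eps=\eps^{-K/\sqrt\eps}$.
\end{theo}

Gebauer \cite{Geb} constructed unsatisfiable $(k,4\cdot\frac{2^k}{k})$-CNFs, which matches the bound of Kratochv\'il, Savick\'y and Tuza \cite{KST} up to a constant factor. She lowered the constant in \cite{Geb2}. Gebauer, Szab\'o and Tardos \cite{GST} then reached $(1+O(k^{-1/2}))s_k$ occurrences and showed that every $(k,\lfloor\frac{2^{k+1}}{e(k+1)}\rfloor)$-CNF is satisfiable (see also \cite{Har}). All these formulas come from binary trees, which forces them to have $2^{(1+\Omega(1))k}$ clauses (Proposition~\ref{prop:tree}). To our knowledge, formulas with $2^{k+o(k)}$ clauses were known only with more than $O(\frac{2^k}{k})$ occurrences. For instance, Savick\'y and Sgall \cite{SS} use $2^k$ clauses and $O(2^k/k^{0.26})$ occurrences, and the first construction of Hoory and Szeider \cite{HS} uses $O(2^k\log k)$ clauses and $O(2^k\log^2k/k)$ occurrences.

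An unsatisfiable $(k,s)$-CNF has at least $2^k$ clauses and hence at least $k2^k/s$ variables. So for fixed $\eps$ both size bounds in Theorem~\ref{theo:main} have the optimal order. For $\eps=(\log k)^3/k$ the theorem improves the error term of \cite{GST}, with only $2^{k+o(\sqrt k)}$ clauses. In Section~\ref{sec:lower} we show that $c_\eps$ cannot be replaced by an absolute constant. In Section~\ref{sec:min} we get $O_\eta(\frac{2^k}{k})$ occurrences with $(1+\eta)2^k$ clauses, and $O(\log k\cdot\frac{2^k}{k})$ occurrences with exactly $2^k$ clauses.

The proof borrows three ideas. Lengthening short clauses by repeated products with formulas on blocks of $O(\log k)$ variables goes back to \cite{HS}. The recursion $x\mapsto(1+\gamma)e^{x-1}$ is the one behind Shearer's proof \cite{She} that the Local Lemma is tight. The network of Lemma~\ref{lemm:net} is the butterfly that Benjamini, Schramm and Wilson \cite{BSW} used to evaluate a Boolean function while rarely reading any given bit.

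\medskip\noindent
\emph{Proof of Theorem~\ref{theo:main}:}
We work with multisets of clauses of arbitrary sizes. The \emph{width} of a formula $F$ is its largest clause size. A clause $C$ has \emph{weight} $2^{-|C|}$. We write $w(F)$ for the total weight of $F$, and $w_v(F)$ for the total weight of the clauses containing the variable $v$, which we call the \emph{load} of $v$. A \emph{gadget} is a tuple of formulas $(A;P_1,\dots,P_H)$ such that $A\wedge P_u$ is unsatisfiable for every $u$. Most of the work goes into the following statement.

\begin{lemm}\label{lemm:key}
Let $k$ be sufficiently large, $\frac{(\log k)^3}{50k}\le\gamma\le\frac1{100}$ and $\frac13\le x\le4\ln k$. There is a gadget $(A;P_1,\dots,P_H)$ on at most $k^2/x$ variables, with $H\ge\gamma^5k/x$, such that for all $u$ and all variables $v$
\begin{itemize}
\item[(i)] the clauses of $A$ have size between $3\log k$ and $\gamma k$, and $P_u$ has width at most $(1-\gamma)k$;
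\item[(ii)] $w(A)\le x/\gamma^2$ and $w_v(A)\le(1+14\gamma)\frac{2x}{k}$;
\item[(iii)] $w(P_u)\le e^{-x}$ and $\sum_{i=1}^H w_v(P_i)\le4e^{-x}$.
\end{itemize}
\end{lemm}

We postpone its proof and derive the theorem, using two operations on formulas.

\begin{obse}\label{obse:pad}
Let $F$ be an unsatisfiable formula of width at most $k$, without empty clauses, in which all loads are at most $\delta$. Then there is an unsatisfiable $(k,\delta2^k)$-CNF with at most $w(F)2^k$ clauses that uses at most $k(1+2w(F)/\delta)$ additional variables.
\end{obse}
\emph{Proof:} Every clause has weight at most $\delta$. Start with one group per clause, and merge two groups as long as both have weight at most $\delta/2$. This leaves at most $1+2w(F)/\delta$ groups, each of weight at most $\delta$. Give each group $k$ new variables. Replace each clause $C$ by its $2^{k-|C|}$ extensions by literals of the first $k-|C|$ variables of its group. An old variable $v$ now occurs $w_v(F)2^k$ times and a new one at most $\delta2^k$ times. $\Box$

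\begin{obse}\label{obse:ext}
Let $F\wedge B$ be unsatisfiable, and let every clause of $B$ have weight at most $\beta$. Let $(A;P_1,\dots,P_H)$ be a gadget on new variables with $w(P_u)\le q$ for all $u$ and $\sum_uw_v(P_u)\le q'$ for all $v$. Then there is a formula $B^*$, consisting of clauses $C\vee D$ with $C\in B$ and $D\in\bigcup_uP_u$, such that $F\wedge B^*\wedge A$ is unsatisfiable, $w(B^*)\le q\,w(B)$, and
\[
w_v(B^*)\le q\,w_v(B)\ \text{ for old }v,\qquad
w_v(B^*)\le\Big(\frac{w(B)}{H}+\beta\Big)q'\ \text{ for new }v.
\]
\end{obse}
\emph{Proof:} Distribute the clauses of $B$ one by one into $H$ classes, always choosing a lightest class. Every class ends with weight at most $w(B)/H+\beta$. Replace each $C$ in class $u$ by all clauses $C\vee D$ with $D\in P_u$. The bounds follow. An assignment satisfying $A$ falsifies a clause of every $P_u$, so if it also satisfies $B^*$, then it satisfies $B$. $\Box$

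\medskip
Note that $M$ copies of a gadget on disjoint sets of variables form a gadget with $MH$ formulas $P_u$ and the same $q,q'$. Its formula $A$ is the union of the $M$ copies of $A$.

Let $\gamma=\eps/50$ and define
\[
x_0=0,\qquad x_1=\frac{1+\gamma}{e},\qquad x_{j+1}=\min\{2x_j,\,(1+\gamma)e^{x_j-1}\}\quad(j\ge1).
\]
Then
\begin{equation}\label{eq:step}
x_je^{-x_{j-1}}\le\frac{1+\gamma}{e}\qquad\text{for all }j\ge1.
\end{equation}
For $\frac13\le x\le3$, Taylor's formula gives $(1+\gamma)e^{x-1}-x\ge\frac\gamma2+\frac{(x-1)^2}{4}$. So $x_{j+1}-x_j\ge\frac1{13}(\gamma+(x_j-1)^2)$ as long as $j\geq1$ and $x_j\le3$. Hence $O(\gamma^{-1/2})$ terms satisfy $|x_j-1|\le\sqrt\gamma$, and for each $d=2^i\sqrt\gamma\le2$ only $O(1/d)$ terms up to $3$ satisfy $d<|x_j-1|\le2d$. Beyond $3$ the sequence doubles in every step. Therefore
\begin{equation}\label{eq:count}
\big|\{j:x_j<20\ln(1/\gamma)\}\big|=O(\gamma^{-1/2})\qquad\text{and}\qquad\sum_{j\ge1}\frac1{x_j}=O(\gamma^{-1/2}).
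\end{equation}
Let $J$ be the first index with $x_J\ge2\ln k$. Then $\frac13\le x_j\le4\ln k$ for $1\le j\le J$.

We start with the unsatisfiable formula $B_{J+1}$ of all full clauses on $\lceil3\log k\rceil$ variables. For $j=J,\dots,1$ in turn, let $G_j$ be the gadget of Lemma~\ref{lemm:key} for $x=x_j$, and let $H_j$ be its value of $H$. Take
\[
M_j=\Big\lceil\frac{w(B_{j+1})\,e^{-x_j}k}{\gamma H_j}\Big\rceil
\]
copies of $G_j$ on new variables, which we call the variables of \emph{level} $j$. Let $B_j$ be the union of their formulas $A$. We apply Observation~\ref{obse:ext} with $\beta=k^{-3}$ to replace $B_{j+1}$ by $B_{j+1}^*\wedge B_j$. Setting $B_1^*=B_1$, we end with the unsatisfiable formula
\[
F=B_{J+1}^*\wedge B_J^*\wedge\dots\wedge B_1^* .
\]
By (i) it has width at most $k$ and no empty clause.

The variables of $B_{J+1}$ have load at most $e^{-x_J}\le k^{-2}$ in $F$. A variable $v$ of level $j$ occurs only in $B_j^*$ and $B_{j+1}^*$. By (ii), (iii), \eqref{eq:step} and the choice of $M_j$,
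\begin{align*}
w_v(B_j^*)&\le e^{-x_{j-1}}(1+14\gamma)\frac{2x_j}{k}\le(1+14\gamma)(1+\gamma)\frac{2}{ek},\\
w_v(B_{j+1}^*)&\le\Big(\frac{w(B_{j+1})}{M_jH_j}+k^{-3}\Big)4e^{-x_j}\le\frac{5\gamma}{k}.
\end{align*}
So all loads in $F$ are at most $(1+23\gamma)\frac2{ek}\le\delta:=(1+\eps)\frac2{ek}$.

To bound the size of $F$, put $M_{J+1}=1$. By (ii) we have $w(B_{j+1})\le2M_{j+1}x_j/\gamma^2$ for $1\le j\le J$. Together with $H_j\ge\gamma^5k/x_j$ this gives
\[
M_j\le\big\lceil2x_j^2e^{-x_j}\gamma^{-8}M_{j+1}\big\rceil .
\]
Thus $M_j\le\gamma^{-9}M_{j+1}$ always. If $x_j\ge20\ln(1/\gamma)$, then $2x_j^2e^{-x_j}\le5e^{-x_j/2}\le\gamma^8$, and so $M_j\le M_{j+1}$. By \eqref{eq:count}, $M:=\max_jM_j\le\gamma^{-O(1/\sqrt\gamma)}$. Since $xe^{-x}\le1/x$,
\[
w(F)\le w(B_1)+\sum_{j=1}^Je^{-x_j}w(B_{j+1})\le\frac{M}{\gamma^2}\Big(1+2\sum_{j=1}^J\frac1{x_j}\Big)\le\gamma^{-O(1/\sqrt\gamma)}.
\]
The number of variables of $F$ is at most $\lceil3\log k\rceil+Mk^2\sum_j1/x_j\le\gamma^{-O(1/\sqrt\gamma)}k^2$. Observation~\ref{obse:pad} now yields the theorem. $\Box$

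\medskip\noindent
\emph{Proof of Lemma~\ref{lemm:key}:}
Assignments are uniformly random in this proof. The formulas $P_u$ will come from decision trees, in which no variable is read twice. Each leaf of such a tree defines the clause falsified by exactly those assignments that reach the leaf. If $P$ consists of the clauses of some set of leaves, then $w(P)$ is the probability of reaching this set, and $w_v(P)$ is the probability of reaching it and reading $v$.

We build the gadget in three steps: a network, a cell, and a sequence of cells.

Let $t\ge h\ge0$ and $H=2^h$. The \emph{network} has columns $0,\dots,t$, rows $u\in\{0,1\}^h$, and a variable $y_{c,u}$ for every column $c<t$ and every row $u$. The \emph{path} from row $u_0$ with bits $b_1,\dots,b_t$ visits in column $c$ the row $u_c$ formed by the last $h$ letters of the word $u_0b_1\cdots b_c$. It is \emph{closed} if $u_t=u_0$. An assignment \emph{follows} the path if $y_{c,u_c}=b_{c+1}$ for all $c<t$. Every assignment follows exactly one path from each row, and we can \emph{trace} this path by reading $t$ variables. Let $Y$ be the formula that has, for each closed path, the clause falsified by exactly those assignments that follow it.

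The \emph{double pass} from $u$ traces the path from $u$, which ends in some row $r$, and then traces the path from $r$. It \emph{succeeds} if the second path ends in $r$ too. In that case the assignment falsifies $Y$.

\begin{lemm}\label{lemm:net}
\begin{itemize}
\item[(a)] We have $w(Y)=1$ and $w_v(Y)=1/H$ for all $v$. The clauses of the closed paths from a given row have total weight $1/H$.
\item[(b)] The double pass from any row succeeds with probability at least $\pi(t,h)$, the probability that $t$ random bits contain $h$ consecutive zeros. With $a=\frac{t-h}{2H}$ we have $\pi(t,h)\ge a-\frac{a^2}2$ and $\pi(t,h)\ge1-(\frac45)^{\lfloor t/H\rfloor}$.
\item[(c)] If $u$ is uniformly random, then $r$ is uniform and the double pass reads each variable with probability at most $2/H$.
\end{itemize}
\end{lemm}
\emph{Proof:} (a) Each $b\in\{0,1\}^t$ is the bit sequence of exactly one closed path, and the row $u_c$ of this path consists of $h$ cyclically consecutive bits of $b$. So there are $2^t$ closed paths, and $2^{t-h}$ of them visit a given row in a given column.

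(b) The bits $b$ of the first path are uniform. The second path reads new variables until it meets the first one, and from then on the two coincide. So we may take uniform bits $b'$, independent of $b$, and let the second path use $b'$ until the meeting. If $b$ and $b'$ agree in $h$ consecutive positions, then the paths meet and both end in $r$. This has probability $\pi(t,h)$.

For $h<i\le t$, the event that the bits in positions $i-h,\dots,i$ are $1,0,\dots,0$ has probability $\frac1{2H}$. Any two of these events are disjoint or independent, so Bonferroni's inequality gives $\pi(t,h)\ge a-\frac{a^2}{2}$. As $H\ge2h$, it follows that $\pi(H,h)\ge\frac14-\frac1{32}>\frac15$. Cutting the $t$ bits into blocks of length $H$ gives the second bound.

(c) A path with uniform starting row and independent uniform bits visits a uniform row in each column. This applies to the path from $u$ with bits $b$ and to the path from $r$ with bits $b'$. Every variable read lies on one of these two paths. $\Box$

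\medskip
We now fix the parameters. Let
\[
g=\lceil3\log k\rceil,\qquad\lambda=\frac{x}{(1-2\gamma)k},\qquad\rho=2(1+10\gamma)\lambda,
\]
so that $2x/k\le\rho\le2.25\,x/k$.
\begin{itemize}
\item \emph{Case 1: $\gamma<k^{-1/4}$.} We take $t=h=0$. The network has one row and no variables, and the double pass always succeeds.
\item \emph{Case 2: $\gamma\ge k^{-1/4}$.} We take the power of two $H=2^h$ with $\gamma/2<\rho H\le\gamma$, and $t=\lfloor\gamma H\rfloor$. Then $\frac{\gamma k}{5x}\le H\le\frac{\gamma k}{2x}\le k$, and for large $k$ we have $\gamma t\ge\frac{\gamma^3k}{5x}-1\ge g\ge h$.
\end{itemize}
Let $\theta$ be the least multiple of $2^{-g}$ that is at least $\rho H$. Since $2^{-g}\le\gamma\rho$, we have $\theta\le(1+\gamma)\rho H<1$.

A \emph{cell} consists of the network and, for each row $r$, of $g$ further variables that encode an integer $z_r\in[0,2^g)$. For every row $r$, every closed path from $r$ and every integer $\zeta\in[0,\theta2^g)$, we form the clause of size $t+g$ falsified by exactly those assignments that follow the path and have $z_r=\zeta$. Let $A_0$ be the resulting formula. By Lemma~\ref{lemm:net}(a), for all variables $v$ of the cell,
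\begin{equation}\label{eq:cell}
w(A_0)=\theta,\qquad w_v(A_0)=\frac\theta H\le(1+\gamma)\rho\le(1+14\gamma)\frac{2x}{k}.
\end{equation}

A \emph{trial} from row $u$ first traces the path from $u$, ending in some row $r$. It then compares $z_r$ with $\theta2^g$, starting from the most significant bit and stopping at the first difference. Only if $z_r<\theta2^g$ does it complete the double pass. The trial is a \emph{hit} if the double pass is completed and succeeds, and a \emph{miss} otherwise. After a hit the assignment is known to falsify $A_0$. Let $\ell$ be the number of variables read by the trial, so $t+1\le\ell\le m:=2t+g$.

\begin{lemm}\label{lemm:trial}
We have $m\le\gamma k$ and $\lambda m\le\gamma$. For every starting row, $\E[e^{\lambda\ell}\one_{\rm miss}]\le1$.
\end{lemm}
\emph{Proof:} Each bit of $z_r$ that is read ends the comparison with probability at least $\frac12$. So $\E\ell\le t+2+\theta t$. The probability $p$ of a hit is at least $\theta\pi(t,h)$. Along with the bounds on $m$, we check that
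\begin{equation}\label{eq:hit}
p\ge(1+2\gamma)\lambda\,\E\ell .
\end{equation}
In Case 1 we have $m=g$ and $\lambda g=O((\log k)^2/k)$, which gives the bounds on $m$. Also $p=\theta\ge\rho$ and $\E\ell\le2$, which gives \eqref{eq:hit}.

In Case 2 we have $m\le3t\le3\gamma^2/\rho$. Hence $m\le4.5\gamma^2k$ and $\lambda m\le1.5\gamma^2$. The number $a$ of Lemma~\ref{lemm:net}(b) satisfies $(1-\gamma)\frac t{2H}\le a\le\frac\gamma2$. So
\[
p\ge\rho H(1-\gamma)^2\frac{t}{2H}=(1-\gamma)^2(1+10\gamma)\lambda t .
\]
Moreover $\E\ell\le(1+3\gamma)t$, because $\theta\le2\gamma$ and $2\le\gamma t$. As $\gamma\le\frac1{100}$, this gives \eqref{eq:hit}.

In both cases $e^{\lambda\ell}\le1+e^\gamma\lambda\ell\le1+(1+2\gamma)\lambda\ell$. Therefore $\E[e^{\lambda\ell}\one_{\rm miss}]\le\E e^{\lambda\ell}-p\le1$. $\Box$

\medskip
Finally, take $R=\lceil k/(t+1)\rceil$ disjoint cells, and let $A$ be the union of their formulas $A_0$. For a row $u$, consider the decision tree that performs trials from $u$ in the cells $1,2,\dots$ in turn. It stops after the first trial that is a hit or that brings the number of variables read to at least $(1-2\gamma)k$. As $\ell\ge t+1$, it does not run out of cells. Let $P_u$ consist of the clauses of those leaves at which all trials performed were misses. Then $A\wedge P_u$ is unsatisfiable. Since $g\le t+g\le m\le\gamma k$, property (i) holds.

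For (iii), perform the trials from $u$ in all $R$ cells. They are independent. Let $\ell_i$ be the length of trial $i$, and put
\[
Z_i=\prod_{j\le i}e^{\lambda\ell_j}\one_{\{\text{trial $j$ is a miss}\}} .
\]
By Lemma~\ref{lemm:trial} this is a nonnegative supermartingale with $Z_0=1$. Let $\tau\le R$ be the first index with $\ell_1+\dots+\ell_\tau\ge(1-2\gamma)k$. If $P_u$ is falsified, then the first $\tau$ trials are misses, and so $Z_\tau\ge e^x$. By optional stopping, $w(P_u)\le e^{-x}\E Z_\tau\le e^{-x}$.

Let $v$ be a variable of cell $i$, and let $\mathcal E$ be the event that trial $i$ reads $v$. Optional stopping from time $i$ on, together with $Z_i\le e^\gamma Z_{i-1}$, gives
\[
w_v(P_u)\le e^{-x}\,\E[Z_\tau\one_{\{\tau\ge i\}}\one_{\mathcal E}]\le e^{-x}\,\E[Z_i\one_{\mathcal E}]\le e^{\gamma-x}\Pr[\mathcal E].
\]
By Lemma~\ref{lemm:net}(c), the probabilities $\Pr[\mathcal E]$ for the $H$ starting rows sum to at most $2$. This proves (iii).

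The bound on the loads in (ii) is \eqref{eq:cell}. Furthermore $w(A)=R\theta$, and there are $RH(t+g)$ variables. In Case 1 we get $w(A)=k\theta\le3x$ and $kg\le k^2/x$ variables, and $H=1\ge\gamma^5k/x$ because $\gamma^4k<1$. In Case 2 we have $R\le2k/t$ and $t\ge\gamma H/2$. So $w(A)\le10x/\gamma$, there are at most $4kH\le k^2/x$ variables, and $H\ge\frac{\gamma k}{5x}$. All requirements of Lemma~\ref{lemm:key} are met. $\Box$

\section{Lower bounds for the number of clauses}\label{sec:lower}

\begin{theo}\label{theo:lower}
For all sufficiently large $k$ and $\frac1k\le\eps\le\frac12$, every unsatisfiable $(k,(1+\eps)s_k)$-CNF has at least $\frac{2^k}{9\eps}$ clauses.
\end{theo}
Together with Theorem~\ref{theo:main} this determines the size needed for the optimal constant: \emph{unsatisfiable $(k,(\frac2e+o(1))\frac{2^k}{k})$-CNFs with at most $\omega(k)2^k$ clauses exist for all large $k$ if and only if $\omega(k)\to\infty$.} We do not know the true growth of the best $c_\eps$ between $\Omega(1/\eps)$ and $\eps^{-O(1/\sqrt\eps)}$. The proof uses the Lopsided Local Lemma with biased variables, as in \cite{GST}.

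\medskip\noindent
\emph{Proof:} Let $F$ be a $(k,(1+\eps)s_k)$-CNF with $N<\frac{2^k}{9\eps}$ clauses. Put each clause independently into $F_2$ with probability $2\eps$, and into $F_1$ otherwise. The expected number of occurrences of a variable in $F_1$ is at most $(1-\eps)s_k$. By Hoeffding's inequality this number exceeds $s_k-1$ with probability at most $\exp(-(\eps s_k-1)^2/s_k)\le\exp(-2^{k/2})$, and there are at most $k^22^k$ variables. By Markov's inequality, $|F_2|\le3\eps N$ with probability at least $\frac13$. So we can fix a partition in which $|F_2|\le3\eps N$ and $F_1$ is a $(k,s_k-1)$-CNF.

Let $p=e2^{-k}$ and $\alpha=1-p$, and let $d(l)$ be the number of occurrences of the literal $l$ in $F_1$. Set the variables independently, making $l$ false with probability $\alpha^{d(\bar l)}/(\alpha^{d(l)}+\alpha^{d(\bar l)})$. We claim that every $S\subseteq F_1$ is satisfied with positive probability, and that $\Pr[C\text{ false}\mid S]\le p$ for all $C\in F$.

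We use induction on $|S|$. Positivity follows from the claim for smaller sets. Let $S_1$ consist of the clauses of $S$ that contain the negation of a literal of $C$, and let $S_2=S\setminus S_1$. Making the literals of $C$ false can only decrease the probability of $S_2$, so $\Pr[C\text{ false}\mid S_2]\le\Pr[C\text{ false}]$. By induction, $\Pr[S_1\mid S_2]\ge\alpha^{|S_1|}$, and $|S_1|\le\sum_{l\in C}d(\bar l)$. Using the AM--GM inequality and $k(s_k-1)/2\le\frac1p-1$, we obtain
\[
\Pr[C\text{ false}\mid S]\le\prod_{l\in C}\frac1{\alpha^{d(l)}+\alpha^{d(\bar l)}}\le2^{-k}\alpha^{-k(s_k-1)/2}\le e2^{-k}.
\]
This proves the claim. Conditioned on $F_1$ being satisfied, the expected number of false clauses of $F_2$ is at most $3\eps Np<1$. So $F$ is satisfiable. $\Box$

\medskip
A \emph{search tree} for a formula is a decision tree in which each leaf is labelled by a clause that the answers on its branch falsify.

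\begin{prop}\label{prop:tree}
Every search tree for an unsatisfiable $(k,s)$-CNF has at least $2^{k-2+2^{k-1}/s}$ leaves.
\end{prop}
The formulas of \cite{Geb,Geb2,GST} have search trees with no more leaves than clauses. For $s\le4\cdot\frac{2^k}{k}$ any such formula has at least $2^{9k/8-2}$ clauses. So the tree method cannot give Theorem~\ref{theo:main}.

\medskip\noindent
\emph{Proof:} Let the tree have $N$ leaves, and put $r=\lfloor\log N\rfloor+1-k$. With probability at least $\frac12$, a random assignment reaches a leaf of depth at most $k+r$. The clause of such a leaf has its first variable among the first $r+1$ variables read. Given that a node is reached, there are at most $s$ clauses that contain its variable and no earlier one, and each is falsified with probability $2^{-k}$. Hence $\frac12\le(r+1)s2^{-k}$. $\Box$

\section{Formulas of almost minimum size}\label{sec:min}

\begin{theo}\label{theo:min}
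There is an absolute constant $K'$ with the following properties.
\begin{itemize}
\item[(a)] For every $\eta\in(0,\frac12]$ and all sufficiently large $k$ there is an unsatisfiable $(k,K'\log\frac1\eta\cdot\frac{2^k}{k})$-CNF with at most $(1+\eta)2^k$ clauses.
\item[(b)] For every $k\ge2$ there is an unsatisfiable $(k,K'\log k\cdot\frac{2^k}{k})$-CNF with exactly $2^k$ clauses.
\end{itemize}
\end{theo}
Part (b) improves the bound $O(2^k/k^{0.26})$ of \cite{SS} to within a factor $O(\log k)$ of the optimum. We do not know whether this factor is necessary.

\medskip\noindent
\emph{Proof of (a):} Let $t=\lfloor k/3\rfloor$, and let $B$ be the $t$-CNF given by Theorem~\ref{theo:main} for $\eps=\frac12$. Then $w(B)\le c_{1/2}$ and all loads are $O(1/k)$. Let $n=O(\log\frac1\eta)$ be the least positive integer with $c_{1/2}(\frac45)^n\le\eta$. Consider the network with this $t$ and with $\frac t{2n}<H\le\frac tn$. Let $P_u$ consist of the clauses of those leaves at which the double pass from $u$ fails. By Lemma~\ref{lemm:net}, $Y$ and the $P_u$ form a gadget with $q=(\frac45)^n$ and $q'=2$. Observation~\ref{obse:ext} gives an unsatisfiable formula $B^*\wedge Y$ of width at most $3t$ and weight at most $1+\eta$. All its loads are $O(1/H)=O(n/k)$. Now apply Observation~\ref{obse:pad}. $\Box$

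\medskip\noindent
\emph{Proof of (b):} Let $\delta_k\le1$ be the least $\delta$ for which there is an unsatisfiable $(k,\delta2^k)$-CNF with $2^k$ clauses. By induction it suffices to show, for large $k$, that
\begin{equation}\label{eq:rec}
\delta_k\le\max\big\{\tfrac14\delta_{\lfloor k/2\rfloor},\ O(\log k/k)\big\}.
\end{equation}

We use the following result of Benjamini, Schramm and Wilson \cite[Section~2.2]{BSW}. Identify the columns $0$ and $t$ of the network, choose a column uniformly at random, and trace the paths from all its rows for $t$ steps. Then each variable is read with probability $O(h/t+1/H)$.

Let $t$ be a large power of two, and let $H=2^h$ be the largest power of two with $20hH\le t$. The \emph{sweep} from a column $c<t/2$ traces the paths from all rows of column $c$ up to column $t$. By the quoted result there is an absolute constant $K_0$ such that, for uniformly random $c<t/2$, the sweep reads each variable with probability at most $K_0/H$. We abort the sweep when it is about to read more than $8K_0t$ variables. By Markov's inequality this happens with probability at most $\frac18$.

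The sweep \emph{succeeds with row $r$} if it is not aborted and all its paths end in $r$. As in the proof of Lemma~\ref{lemm:net}(b), two given paths fail to meet with probability at most $1-\pi(t/2,h)\le(\frac45)^{10h}\le\frac1{8H}$. So the sweep from a random column succeeds with some probability $\sigma\ge\frac34$.

Now let $t$ be the largest power of two with $(8K_0+2)t\le k/2$, so that $H=\Theta(k/\log k)$. For each row $r$ add $\log t-1$ variables that encode a column $z_r<t/2$. For each $c<t/2$ and each leaf at which the sweep from $c$ succeeds, with row $r$ say, form the clause falsified by exactly those assignments that reach this leaf and have $z_r=c$. Let $A$ consist of these clauses. Then $w(A)=\sigma$. A variable of the network has load at most $K_0/H$ in $A$. A variable of $z_r$ has load at most $1/H$, since success with row $r$ implies that the path from a fixed row of column $0$ ends in $r$.

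For a row $u$, consider the decision tree that traces the path from $u$ to its last row $r$, reads $z_r$, and performs the sweep from column $z_r$. Variables already known count towards the abort limit of the sweep. Let $P_u$ consist of the clauses of those leaves at which the sweep does not succeed. If the sweep succeeds, then it does so with row $r$, and the assignment falsifies $A$. So $A$ and the $P_u$ form a gadget, and all these formulas have width at most $k/2$. The column $z_r$ is uniform and independent of the variables of the network. Hence $w(P_u)=1-\sigma\le\frac14$ and $\sum_uw_v(P_u)\le1+K_0$.

Apply Observation~\ref{obse:ext} to this gadget and a formula $B$ attaining $\delta_{\lfloor k/2\rfloor}$. The unsatisfiable formula $B^*\wedge A$ has width at most $k$ and weight at most $(1-\sigma)+\sigma=1$. Its old variables have load at most $\frac14\delta_{\lfloor k/2\rfloor}$ and its new variables have load $O(1/H)$. Observation~\ref{obse:pad} turns it into an unsatisfiable $k$-CNF with at most, and hence exactly, $2^k$ clauses. This proves \eqref{eq:rec}. $\Box$

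\begin{thebibliography}{9}

\bibitem{BSW} I. Benjamini, O. Schramm and D. B. Wilson, Balanced Boolean functions that can be evaluated so that every input bit is unlikely to be read, \emph{Proc. 37th ACM STOC} (2005), 244--250; arXiv:math/0410282.

\bibitem{Geb} H. Gebauer, Unsatisfiable CNF-formulas, arXiv:0810.1904 (2008).

\bibitem{Geb2} H. Gebauer, Disproof of the Neighborhood Conjecture with implications to SAT, \emph{Combinatorica} 32 (2012), 573--587; arXiv:0904.2541.

\bibitem{GST} H. Gebauer, T. Szab\'o and G. Tardos, The Local Lemma is asymptotically tight for SAT, \emph{J. ACM} 63(5) (2016); arXiv:1006.0744.

\bibitem{Har} D. G. Harris, Lopsidependency in the Moser--Tardos framework: beyond the Lopsided Lov\'asz Local Lemma, arXiv:1610.02420 (2016).

\bibitem{HS} S. Hoory and S. Szeider, A note on unsatisfiable $k$-CNF formulas with few occurrences per variable, \emph{SIAM J. Discrete Math.} 20 (2006), 523--528; arXiv:math/0411167.

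\bibitem{KST} J. Kratochv\'il, P. Savick\'y and Z. Tuza, One more occurrence of variables makes satisfiability jump from trivial to NP-complete, \emph{SIAM J. Comput.} 22 (1993), 203--210.

\bibitem{SS} P. Savick\'y and J. Sgall, DNF tautologies with a limited number of occurrences of every variable, \emph{Theoret. Comput. Sci.} 238 (2000), 495--498.

\bibitem{She} J. B. Shearer, On a problem of Spencer, \emph{Combinatorica} 5 (1985), 241--245.

\end{thebibliography}

\end{document}
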